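\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{A short proof that Latin arrays with many symbols have transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a {\it row-Latin} array each row consists of distinct symbols, and in a
{\it Latin} array each column does too. A {\it transversal} of a square array
takes one cell from each row and each column without repeating a symbol. Best,
Hendrey, Wanless, Wilson and Wood showed that $(2-\sqrt2)n^2$ distinct symbols
force a transversal in an $n\times n$ Latin array. We give a short,
self-contained proof, valid for every $n$, which also lowers the bound to
$\frac7{12}n^2$. The same count leads to the bound $\frac23n^2$ for row-Latin
arrays, in place of their $\frac14(5-\sqrt5)n^2$.
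\end{abstract}

\section{Introduction}

Let $A$ be an array of symbols, and write $A_{ij}$ for the symbol in cell
$(i,j)$. A set of $k$ cells with distinct rows, distinct columns and distinct
symbols is a {\it partial transversal of length $k$}. When $A$ is square of
order $k$, such a set is a {\it transversal}. We say that $A$ is
{\it row-Latin} if the symbols within each row are distinct, and {\it Latin}
if the same also holds for each column.

A Latin array need not have a transversal, as the addition table of
$\mathbb{Z}_2$ shows, but it must have one if it uses enough symbols. Write
$\ell(n)$ for the smallest integer $N\ge n$ such that all Latin arrays of order
$n$ with $N$ or more distinct symbols have transversals, and $\ell_r(n)$ for the
corresponding threshold for row-Latin arrays. Akbari and Alipour~\cite{AA}
conjectured that $n^2/2$ symbols suffice for Latin arrays of order $n\ge3$.
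Bar\'at and Nagy~\cite{BN} proved that $\frac34n^2$ suffice. Independently,
Best, Hendrey, Wanless, Wilson and Wood~\cite{BHWWW} proved as their main
theorem that, for every $n$,
\begin{equation}\label{eq:old}
\ell(n)\le\big\lceil(2-\sqrt2)n^2\big\rceil .
\end{equation}
They also showed that $\ell_r(n)\le\lceil\frac14(5-\sqrt5)n^2\rceil$.

Much more is known for large orders. The conjecture was confirmed for large $n$
by Keevash and Yepremyan~\cite{KY} and by Montgomery, Pokrovskiy and
Sudakov~\cite{MPS}. Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY}
then obtained $\ell(n)=O(n\log n/\log\log n)$, and Montgomery~\cite{Mon}
showed that $\ell(n)\le250n$ for large $n$. These asymptotic results have longer
proofs and do not give (\ref{eq:old}) for all orders. The only earlier proof of
(\ref{eq:old}) that we know is the original one. It takes a counterexample of
least order, separates ``focused'' from ``unfocused'' arrays, and uses six
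lemmas together with Woolbright's theorem~\cite{Woo} on long partial
transversals.

In Section~\ref{sec:proof} we replace this by a single count, with no induction
on the order and no classification of arrays. The proof of (\ref{eq:old}) ends
in Section~\ref{sec:latin} and quotes no other result. As a by-product,
Section~\ref{sec:row} improves the bound on $\ell_r(n)$, using theorems of Hall
and Drisko.

Our opening moves come from \cite[Lemmas 2, 3 and 5]{BHWWW}. They are to
overwrite repeated symbols with new ones, to choose a row and column that
together hold many symbols, to use as few of those symbols as possible in a
transversal of the rest of the array, and to select one occurrence of each
symbol. In \cite{BHWWW} the selected cells are exchanged into the transversal
two at a time. We exchange along cycles of any length, which puts the selected
cells in the block triangular form familiar from Dulmage and
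Mendelsohn~\cite{DM}. The new point is that one number $m$ is both a lower bound
on the number of $1\times1$ blocks and an upper bound on the number of selected
cells in most columns. If we start from a row with the fewest unrepeated symbols,
then these two facts together give a bound that does not depend on $m$.

\section{A Shorter Proof}\label{sec:proof}

We first bound the number of symbols in terms of one parameter $b$, and then
estimate $b$ for Latin arrays and for row-Latin arrays.

As in \cite{BHWWW}, a symbol with just one occurrence in $A$ is a
{\it singleton}, and every other symbol of $A$ is a {\it clone}. The sets of
symbols in row $i$ and column $j$ are $R_i$ and $C_j$, and removing that row and
column leaves the array $A(i\mid j)$.

Call a transversal-free square array $A$ {\it saturated} if $A(i\mid j)$ has a
transversal whenever $A_{ij}$ is a clone. It is enough to bound the number of
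symbols in saturated arrays. Indeed, given a transversal-free array, keep
replacing single occurrences of clones by new symbols for as long as this can be
done without creating a transversal. Each step increases the number of symbols
and preserves the Latin and row-Latin properties. At the end, replacing any
clone $A_{ij}$ would create a transversal, necessarily through $(i,j)$, so the
array is saturated.

From now on, $A$ is a saturated row-Latin array of order $n$ with $N$ distinct
symbols, and $b$ is the least number of singletons in a row of $A$. Since $A$
has no transversal, $n\ge2$ and $b<n$. We make three choices.

\begin{enumerate}
\item Fix a row $r$ with exactly $b$ singletons, and call the $n-b$ columns that
meet it in a clone {\it ordinary}. Choose an ordinary column with as many
distinct symbols outside $R_r$ as possible, say $\lambda$. Permute the columns
to make it column $r$, and put $S=R_r\cup C_r$. Thus $|S|=n+\lambda$.

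\item Choose a transversal $T$ of $A(r\mid r)$ with as few symbols from $S$ as
possible. Permute the columns other than $r$ so that $T$ consists of the cells
$(i,i)$ with $i\ne r$. Put $M=\{i:A_{ii}\in S\}$ and $m=|M|$. Note that
$r\in M$, and that $A_{ii}$ is a clone for every $i\in M$.

\item {\it Mark} one occurrence of each symbol: in $T$ if possible, failing that
in row $r$, failing that in column $r$, and otherwise anywhere. All cells of $T$
are marked. The cell $(r,r)$ is not, since $A$ has no transversal.
\end{enumerate}

Let $G$ be the digraph on $\{1,\dots,n\}$ with an arc $i\to j$ for each marked
cell $(i,j)$ with $i\ne j$.

\begin{lemma}\label{lem:cycle}
No directed cycle of $G$ meets $M$. Moreover, $m\ge\lambda+2$, each ordinary
column has at most $m$ marked cells, and column $r$ has fewer than $m$.
\end{lemma}

\begin{proof}
Given a directed cycle, take the cells corresponding to its arcs, together with
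the cells $(i,i)$ of $T$ for which $i$ is not on the cycle. These cells are all
marked, so their symbols are distinct. If the cycle passed through $r$, they
would form a transversal of $A$. Hence it avoids $r$, and they form a
transversal of $A(r\mid r)$. The new cells hold no symbol of $S$, because those
symbols are marked only in $T$, row $r$ or column $r$. By the choice of $T$, no
symbol of $S$ has been removed, so the cycle avoids $M$.

In particular, $(r,i)$ and $(i,r)$ are never both marked, so at most $n-1$
symbols are marked in row $r$ or column $r$. At least
$|S|-(n-1)=\lambda+1$ symbols of $S$ therefore lie in $T$. As $r\in M$ too, we
have $m\ge\lambda+2$.

Finally, an ordinary column $j$ has at most $\lambda$ marked cells with symbols
outside $R_r$. A symbol of $R_r$ can be marked in that column only at $(r,j)$ or
$(j,j)$. This allows at most two more marked cells, and none if $j=r$.
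\end{proof}

Renumber the vertices of $G$, and the rows and columns with them, so that each
strongly connected component is an interval and all arcs between components go
from earlier to later ones. By Lemma~\ref{lem:cycle}, each vertex of $M$ is a
component on its own.

\begin{lemma}\label{lem:ends}
We have $M\subseteq\{1,\dots,n-b\}$. If every column of $A$ contains at least
$b$ singletons, then $M\subseteq\{b+1,\dots,n-b\}$.
\end{lemma}

\begin{proof}
We may assume that $b\ge1$. Singletons are marked, so if $A_{nj}$ is a singleton
then $j$ is in the last component. That component therefore includes the last
$b$ vertices. If it met $M$, then it would be $\{n\}$ and $A_{nn}$ would be a
clone, leaving row $n$ with no singleton. For the second statement, apply the
same argument to column $1$ and the first component.
\end{proof}

We can now count the marked cells.

\begin{lemma}\label{lem:count}
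$N<\binom{n+1}2+\binom b2$.
\end{lemma}

\begin{proof}
Let $u_j$ be the number of vertices $i\le m$ that lie in a later component than
$j$. If $u_j>0$, then the component of $j$ ends at $m-u_j$, so the marked cells
of column $j$ all lie in the top $m-u_j$ rows. Using Lemma~\ref{lem:cycle} when
$u_j=0$, we see that column $j$ has at most $m-u_j$ marked cells if it is
ordinary, and at most $n-u_j$ if it is not. The bound is strict for column $r$:
by Lemma~\ref{lem:cycle} if $u_r=0$, and because $(r,r)$ is unmarked if $u_r>0$.

The sum of the $u_j$ is the number of pairs from $\{1,\dots,m\}$ that lie in
different components. Put $t=n-b-m$. By Lemma~\ref{lem:ends}, $t\ge0$ and at most
$t$ of the vertices $1,\dots,m$ are outside $M$. Only these can share a
component, so $\sum_ju_j\ge\binom m2-\binom t2$. There are $m+t$ ordinary
columns and $b$ others, whence
\[
N<bn+(m+t)m-\binom m2+\binom t2=bn+\binom{n-b+1}2-t.
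\]
The right-hand side equals $\binom{n+1}2+\binom b2-t$.
\end{proof}

\subsection{Latin Arrays}\label{sec:latin}

Since $\frac7{12}<2-\sqrt2\approx0.5858$, the following theorem implies
(\ref{eq:old}).

\begin{theorem}\label{thm:latin}
Every Latin array of order $n$ with at least $\frac7{12}n^2\approx0.5833n^2$
distinct symbols has a transversal.
\end{theorem}

\begin{proof}
Let $A$ be a saturated Latin array. By transposing $A$ at the outset if
necessary, we may assume that every column has at least $b$ singletons. As
$A_{rr}$ is a clone, the singletons of column $r$ are outside $R_r$, so
$\lambda\ge b$. Lemmas~\ref{lem:cycle} and~\ref{lem:ends} now give
$b+2\le m\le n-2b$, so $b\le(n-2)/3$. By Lemma~\ref{lem:count},
\[
N\le\frac{n(n+1)}2+\frac{(n-2)^2}{18}-1
=\frac7{12}n^2-\frac{(n-5)^2+3}{36}<\frac7{12}n^2.\qedhere
\]
\end{proof}

Keeping the binomial coefficients, the proof shows that for all $n\ge2$,
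\[
\ell(n)\le\binom{n+1}2+\binom{\lfloor(n-2)/3\rfloor}2=\frac59n^2+O(n).
\]

\subsection{Row-Latin Arrays}\label{sec:row}

The transpose of a row-Latin array need not be row-Latin, so here we need
another way to bound $b$. We apply Hall's marriage theorem~\cite{Hall} to the
singletons, much as K\"onig's theorem is applied in \cite{BN}. We also use the
following result of Drisko~\cite{Dri}, which plays a similar role in
\cite{BHWWW}.

\begin{theorem}[Drisko]\label{thm:drisko}
A row-Latin array with $q$ columns and at least $2q-1$ rows, on any number of
symbols, has a partial transversal of length $q$.
\end{theorem}

\begin{lemma}\label{lem:row}
Every saturated row-Latin array of order $n$ has $b<5n/9$.
\end{lemma}

\begin{proof}
Put $d=n-b$, and suppose that $d\le4n/9$. We first show that a column containing
a clone $A_{ij}$ has fewer than $d$ singletons. Take a transversal of
$A(i\mid j)$. For each of its cells $(x,y)$, at most one of $A_{iy}$ and
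$A_{xj}$ is a singleton, since otherwise replacing $(x,y)$ by $(i,y)$ and
$(x,j)$ gives a transversal of $A$. So row $i$ and column $j$ hold at most $n-1$
singletons between them, and at least $b$ of these are in row $i$.

Join a row to a column when they meet in a singleton. This bipartite graph has
no perfect matching, so by Hall's theorem some set of rows has fewer neighbours
than members. Take a minimal such set and discard one row. By Hall's theorem
again, the remaining set $I$ can be matched into its neighbourhood $K$, which
therefore has exactly $k=|I|$ columns. Each row has at least $b$ neighbours, so
$k\ge b>d$. Let $f$ be the number of columns of $A$ without clones. They all
belong to $K$.

Suppose that $f\ge n-k$. Keep the $k-f$ cells of the matching whose columns
contain clones. They leave $n-k+f\ge2(n-k)$ rows unused. By
Theorem~\ref{thm:drisko}, these rows contain a partial transversal covering the
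$n-k$ columns outside $K$. Assigning the remaining $f$ rows to the columns
without clones completes a transversal of $A$. Hence $f<n-k$.

Counting the singletons in the rows of $I$ now gives
\[
k(n-d)\le fk+(k-f)d<kd+(n-k)(k-d),
\]
and so $k^2-3kd+nd<0$. But $n\ge9d/4$, so $k^2-3kd+nd\ge(k-3d/2)^2$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:row}
Every row-Latin array of order $n$ with at least $\frac23n^2$ distinct symbols
has a transversal.
\end{theorem}

\begin{proof}
Let $A$ be a saturated row-Latin array, and put $x=5n/9$. Then $x>1$, and $x>b$
by Lemma~\ref{lem:row}, so $b(b-1)<x(x-1)$. By Lemma~\ref{lem:count},
\[
N<\frac{n(n+1)}2+\frac{x(x-1)}2-1
=\frac23n^2-\Big(\frac n9-1\Big)^2\le\frac23n^2.\qedhere
\]
\end{proof}

With the lower bound of Bar\'at and Wanless~\cite{BW}, this places $\ell_r(n)$
between $\frac12n^2-O(n)$ and $\lceil\frac23n^2\rceil$. Our argument does not
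close this gap, nor does it prove the conjecture of Akbari and Alipour for all
orders.

\end{document}
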